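# Oracle two-sample tests for strongly spiked eigenvalue models with many spikes of arbitrary size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aoshima and Yata gave a two-sample test that imitates an oracle who knows the spiked eigenvectors and projects them out. Their theorem needs a fixed number of distinct spikes, an upper bound on the spikes, factorization of moments and restrictions on the means. We remove these conditions by using the resolvent of a product of two independent sample covariance matrices. Under bounded kurtosis, the new test has the correct asymptotic size without any spike model. Under a spike model, it has at least the power of the translation-invariant oracle at every alternative, for $o(n)$ spikes of arbitrary size, where $n$ is the smaller sample size. For strong spikes, no test can extend the range $o(n)$. More generally, we find an explicit function of the eigenvalues that must tend to zero if the oracle power is attainable, and we prove the converse under a mild side condition.

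## 1. Introduction

High-dimensional observations are often driven by common factors. A few eigenvalues of the covariance matrix then dominate the rest and can hide a difference between two means.

Let $x_{i1},\dots,x_{in_i}$, $i=1,2$, be independent random samples from $p$-variate populations with means $\mu_i$ and covariance matrices $\Sigma_i$, possibly singular. The problem is to test
$$H_0:\mu_1=\mu_2\quad\text{against}\quad H_1:\mu_1\ne\mu_2$$
at a fixed level $\alpha$. Put
$$n=\min(n_1,n_2),\qquad \delta=\mu_1-\mu_2,\qquad \Omega=\Sigma_1/n_1+\Sigma_2/n_2=\sum_{j=1}^p\omega_jh_jh_j^T,$$
with $\omega_1\ge\dots\ge\omega_p\ge0$ and orthonormal $h_j$. Limits are taken as $n\to\infty$, and $p$ and the populations may depend on $n$. We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $z_\alpha=\Phi^{-1}(1-\alpha)$. Our only distributional assumption is the following.

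**(C-i)** For a fixed $\kappa\ge3$, $E\{a^T(x_{i1}-\mu_i)\}^4\le\kappa(a^T\Sigma_ia)^2$ for all $a\in\mathbb R^p$ and $i=1,2$.

For a symmetric matrix $A$ let
$$T(A)=\sum_{i=1}^2\frac{\sum_{l\ne l'}x_{il}^TAx_{il'}}{n_i(n_i-1)}-2\bar x_1^TA\bar x_2 .$$
A nonsymmetric $A$ is replaced by $(A+A^T)/2$. The statistic $T(I)$ is that of Chen and Qin (2010).

Let $\lambda_{i1}\ge\dots\ge\lambda_{ip}$ be the eigenvalues of $\Sigma_i$, and let $\Psi_{i(s)}=\sum_{j\ge s}\lambda_{ij}^2$. Aoshima and Yata (2018) studied the strongly spiked eigenvalue (SSE) model. Their condition (A-vi) asks for a fixed number $k_i$ of asymptotically distinct spikes with $\liminf\lambda_{ik_i}^2/\Psi_{i(k_i)}>0$ and
$$\lambda_{i,k_i+1}^2/\Psi_{i(k_i+1)}\to0,\qquad i=1,2. \tag{1.1}$$
Let $A_i$ project off the first $k_i$ eigenvectors of $\Sigma_i$. Their oracle statistic $T_*$ is $T(I)$ computed from the vectors $A_ix_{il}$. It has mean $\Delta_*=\|A_1\mu_1-A_2\mu_2\|^2$, and we write $K_{1*}$ for its variance when $\Delta_*=0$.

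Their Theorems 5 and 6 give a feasible test that behaves like this oracle. Besides (A-vi), they assume:

- moment factorization (A-viii), which implies (C-i);
- restrictions (A-vii) and (A-x) on the means;
- the bound (A-ix), $\lambda_{i1}^2=o(n_i\Psi_{i(k_i+1)})$.

For a factor with $\lambda_{i1}\asymp p$ over a bounded remainder, (A-ix) forces $p=o(n_i)$.

Related projection tests were studied by Wang and Xu (2018) and Ishii, Yata and Aoshima (2019). Wang and Xu (2022) calibrated $T(I)$ for arbitrary covariances, which corrects its size but leaves the spikes in its variance. The strongest earlier result that we know is due to Wang (2026). For Gaussian data with $n=o(p)$ and a well-conditioned remainder, his Theorem 3 attains the oracle power with $o(n^{1/2})$ spikes of any size, when $\delta$ is orthogonal to the spikes. His Theorem 4 treats paired data with a sub-Gaussian background and $o\{(n/\log n)^{1/2}\}$ spikes. He also shows that nonnegative quadratic forms can fall short of the oracle.

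We raise the number of spikes to the optimal order $o(n)$. We need only (C-i), we allow every $\delta$, and we assume neither $n=o(p)$ nor a well-conditioned remainder. Our impossibility result applies to all tests.

The construction builds on the cross-data matrix of Yata and Aoshima (2010); see also the product-PCA of Hung and Huang (2023). Estimating a weight matrix from reserved observations appears in Hagrass, Sriperumbudur and Li (2024) and Wang (2026). The proofs adapt a resolvent argument from ridge regression (Caponnetto and De Vito, 2007) and a one-sided covariance bound in the manner of Koltchinskii and Mendelson (2015).

Section 2 introduces the weight matrix. Section 3 gives a test for arbitrary covariances, and Section 4 compares it with the oracle. Section 5 determines when the oracle can be imitated, and Section 6 concludes. Proofs are in the appendices.

## 2. A Cross-Data Weight Matrix

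### 2.1. Definition and Error Bounds

Take integers $m\to\infty$ with $m/n\to0$, and reserve $12m$ observations from each sample. Let $T^\circ(A)$ be $T(A)$ computed from the other observations. For $l=1,\dots,6m$ put
$$y_{il}=(x_{i,2l-1}-x_{i,2l})/(2n_i)^{1/2},\qquad y_l=y_{1l}+y_{2l}.$$
The $y_l$ are i.i.d. with mean zero and covariance $\Omega$, whatever the means are. Arrange them in six consecutive $p\times m$ batches $Y_1,\dots,Y_6$, and let $M=Y_3Y_3^T/m$ and $N=Y_4Y_4^T/m$. For $\rho>0$ define
$$\begin{aligned}
\hat R&=(I+NM/\rho^2)^{-1},&\hat Q&=\hat RN/\rho,&\hat B&=\hat R+\hat Q,\\
R&=(I+\Omega^2/\rho^2)^{-1},&Q&=R\Omega/\rho,&B&=R+Q.
\end{aligned}$$
By the Woodbury formula, computing $\hat R$ needs only an $m\times m$ inverse. The target $B$ is a ridge-type weight, since
$$(I+\Omega/\rho)^{-1}\preceq B\preceq2(I+\Omega/\rho)^{-1}. \tag{2.1}$$

The estimation error is governed by
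$$d=d(\rho)=\sum_{j=1}^p\frac{\omega_j^2}{\omega_j^2+\rho^2}.$$
With a single sample covariance matrix, the corresponding quantity is $\sum_j\omega_j/(\omega_j+\rho)$. It is far larger when there are many small eigenvalues, which is why we use a product.

A product of two positive-semidefinite matrices is diagonalizable with nonnegative eigenvalues, so functions of $\hat R$ are well defined. Let $g$ be a real function with $g'(x)=\int e^{isx}\nu(ds)$ on $[0,1]$, where $\nu$ is a finite complex measure. Write $\|g\|_*=|\nu|(\mathbb R)$. The function $g$ may depend on $n$.

**Proposition 1.** *Assume (C-i), and let $\rho$ be nonrandom with $1\le d=o(m)$. Let either*
$$\mathcal E=g(\hat R)-g(R),\ \ \theta=\|g\|_*(d/m)^{1/2},\qquad\text{or}\qquad\mathcal E=\hat Q-Q,\ \ \theta=(d/m)^{1/2}.$$
*Then, with $q=\delta^TQ\delta$,*
$$\|\Omega^{1/2}\mathcal E\Omega^{1/2}\|_F=O_P(\theta\rho d^{1/2}),\quad \|\Omega^{1/2}(\mathcal E+\mathcal E^T)\delta\|=O_P\{\theta(\rho q)^{1/2}\},\quad \delta^T\mathcal E\delta=O_P(\theta q).$$

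### 2.2. Choice of $\rho$

Let $\sigma_j$ be the singular values of $Y_1^TY_2/m$. Given $D>0$, let $\hat\rho_D$ solve $\sum_j\sigma_j^2/(\sigma_j^2+\rho^2)=D$. Put $\hat\rho_D=1$ if there is no solution.

**Proposition 2.** *Assume (C-i), $D\to\infty$, $D/m\to0$ and $\operatorname{rank}\Omega\ge2D$. Then $d(\hat\rho_D)/D\to1$ in probability.*

## 3. Test Procedure for Arbitrary Covariance Matrices

Let
$$\hat T=T^\circ(\hat B),\qquad \hat K=\frac2m\sum_{l=1}^m(y_{4m+l}^T\hat By_{5m+l})^2 .$$
The proposed test is
$$\text{reject }H_0\iff\hat T>z_\alpha\hat K^{1/2}. \tag{3.1}$$
It is invariant under a common translation of the two samples. Put $\Delta_\rho=\delta^TB\delta$ and $K_\rho=2\|\Omega B\|_F^2$.

**Theorem 1.** *Assume (C-i), and let $\rho$ be nonrandom with $d\to\infty$ and $d/m\to0$. Then $\hat K/K_\rho\to1$ in probability and*
$$\hat T-T(B)=o_P(K_\rho^{1/2}+\Delta_\rho).$$
*For all $\mu_1,\mu_2$, the test (3.1) rejects with probability $\Phi(\Delta_\rho/K_\rho^{1/2}-z_\alpha)+o(1)$. With $\rho=\hat\rho_D$, its size is $\alpha+o(1)$ under the assumptions of Proposition 2.*

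Thus the size is correct whether or not a spike model holds.

## 4. Test Procedures for the Strongly Spiked Eigenvalue Model

### 4.1. Comparison with the Oracle

Let $W$ be an unknown subspace of dimension $k\ge0$, and let $P$ project onto $W^\perp$. Put
$$\ell=\|P\Omega P\|,\qquad\Psi=\|P\Omega P\|_F^2>0.$$
As in Wang (2026), $W$ need not be invariant under $\Omega$. It may be spanned by the spiked eigenvectors of both populations, or by factor loadings. When $\ell^2=o(\Psi)$, the oracle test based on $T(P)$ has asymptotic power
$$\pi(\delta)=\Phi\{\|P\delta\|^2/(2\Psi)^{1/2}-z_\alpha\}.$$

Let $\rho$ be nonrandom or computed from the $y_{il}$ with $l\le2m$. We assume the following.

**(C-ii)** $\ell/\rho\to0$, $(k+1)\rho^2/\Psi\to0$ and $\Psi/(m\rho^2)\to0$ in probability.

**Theorem 2.** *Assume (C-i) and (C-ii). Then $\hat K/(2\Psi)\to1$ in probability, $\Delta_\rho\ge\{1-o_P(1)\}\|P\delta\|^2$, and*
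$$\hat T-\Delta_\rho=T(P)-\|P\delta\|^2+o_P(\Psi^{1/2}+\Delta_\rho).$$
*For all $\mu_1,\mu_2$, the test (3.1) satisfies*
$$\text{size}=\alpha+o(1),\qquad\text{power}\ge\pi(\delta)-o(1).$$
*If $\delta-P\delta=\Omega^{1/2}u$ with $\|u\|^4=O(k+1)$, then $\hat T-T(P)=o_P(\Psi^{1/2}+\|P\delta\|^2)$ and the power is $\pi(\delta)+o(1)$.*

The sizes and spacings of the spikes do not enter. The next result shows that $k$ need not be estimated.

**Corollary 1.** *Assume (C-i), and take $\rho=\hat\rho_D$ with $D\to\infty$ and $D/m\to0$. The conclusions of Theorem 2 hold for every $W$ with $k=o(D)$ and $D\ell^2=o(\Psi)$.*

Suitable $D$ and $m$ exist whenever $k=o(n)$ and $(k+1)\ell^2=o(\Psi)$. Suppose, for example, that $n=O(p)$ and that $P\Omega P$ has bounded condition number on $W^\perp$. Then $D\ell^2=o(\Psi)$ is automatic, and the single choice $D=n/\log n$, $m=\lceil n/(\log n)^{1/2}\rceil$ covers all $k=o(n/\log n)$.

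### 4.2. A Fixed Number of Spikes

Let $k_1,k_2$ be fixed and known, as in Theorems 5 and 6 of Aoshima and Yata (2018). Let $\sigma_{i1}\ge\sigma_{i2}\ge\cdots$ be the singular values of the matrix $(y_{il}^Ty_{i,m+l'}/m)_{l,l'\le m}$, and put
$$\hat\psi=\sum_{i=1}^2\sum_{j>k_i}\sigma_{ij}^2,\qquad \hat\ell=\sigma_{1,k_1+1}+\sigma_{2,k_2+1}+(\hat\psi/m)^{1/2},\qquad\tilde\rho=(\hat\ell^2\hat\psi)^{1/4}.$$
Take $W=\ker A_1+\ker A_2$.

**Corollary 2.** *Assume only (C-i) and (1.1), and take $\rho=\tilde\rho$. Then the conclusions of Theorem 2 hold, $2\Psi/K_{1*}\to1$, and*
$$\hat T-\Delta_\rho=T_*-\Delta_*+o_P(K_{1*}^{1/2}+\Delta_\rho+\Delta_*).$$
*Moreover, $\|P\delta\|^2=\min_v\|A_1(\mu_1+v)-A_2(\mu_2+v)\|^2$. This equals $\Delta_*$ when $A_1=A_2$.*

**Remark 1.** When $A_1\ne A_2$, $\Delta_*$ depends on the choice of origin. No test that is valid on all of $H_0$ can achieve the power formula with $\Delta_*$ in general.

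To see this, take Gaussian data with $n_1=n_2$ and $p\to\infty$. Let $\Sigma_i=I+(\lambda-1)e_ie_i^T$ for coordinate vectors $e_i$, with $\lambda=p^{1/2}n^{1/4}$, and let $t^2=\lambda/(n\log n)$. At the null point $\mu_1=\mu_2=te_1$ and at the alternative $(\mu_1,\mu_2)=(0,te_1)$, we have $\Delta_*/K_{1*}^{1/2}\asymp n^{1/4}/\log n\to\infty$. Yet the Kullback–Leibler divergence between the two is $1/(2\log n)\to0$. Condition (A-vii) excludes this null point, whereas Corollary 2 covers it.

## 5. When the Oracle Can Be Attained

Fix sequences $k\ge1$, $\omega_1\ge\dots\ge\omega_k\ge\ell>0$ and $\Psi$, with $r=\Psi/\ell^2\to\infty$ and $p\ge k+r$. Let $\mathcal P$ consist of the pairs of populations satisfying (C-i) whose $\Omega$ has these $k$ largest eigenvalues and
$$\omega_{k+1}\le\ell,\qquad\Psi-\ell^2\le\sum_{j>k}\omega_j^2\le\Psi .$$
Let $P=\sum_{j>k}h_jh_j^T$. In case of ties, the choice of eigenvectors is part of the model. Procedures in this section may use the fixed sequences, but not the eigenvectors. Define
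$$J=\sum_{j=1}^k\frac{\omega_j^2}{\Psi+n(\omega_j-\ell)^2}.$$
Consider three statements.

**(a)** $J\to0$.

**(b)** Some statistic $\tilde T$ satisfies $\tilde T-T(P)=o_P(\Psi^{1/2}+\|P\delta\|^2)$ along every sequence in $\mathcal P$ with $\sum_{j\le k}(h_j^T\delta)^2/\omega_j=O(1)$.

**(c)** Along every Gaussian sequence in $\mathcal P$, one and the same test has size at most $\alpha+o(1)$, and has power at least $\pi(\delta)-o(1)$ when $P\delta=\delta$.

For sufficiency we use a side condition.

**(C-iii)** For a fixed $c\in(0,1]$ and each $n$, either $\omega_k\ge(1+c)\ell$ or $k\le r/c$.

**Theorem 3.** *We always have (b) $\Rightarrow$ (c) $\Rightarrow$ (a). Under (C-iii), the three statements are equivalent.*

*If $n_1\asymp n_2$, then (c) $\Rightarrow$ (a) holds even when it is known that $\Sigma_1=\Sigma_2$. If $\omega_k\ge(1+c)\ell$, it holds for every specified choice of the remaining eigenvalues.*

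If $\liminf\omega_k^2/\Psi>0$, then $\omega_k/\ell\to\infty$ and $J=(k/n)\{1+o(1)\}$. This gives a complete answer for strong spikes.

**Corollary 3.** *If $\liminf\omega_k^2/\Psi>0$, each of (b) and (c) holds if and only if $k=o(n)$.*

Theorem 3 also determines the smallest usable eigengap. With $k\asymp r$ spikes equal to $(1+\eta)\ell$, where $0\le\eta\le1$, the oracle is attainable if and only if $n\eta^2/k\to\infty$.

## 6. Conclusion

For strong spikes, the oracle power is attainable exactly when their number is $o(n)$, whatever their sizes and spacings. Bounded kurtosis is enough for this. We have not proved that $J\to0$ suffices when (C-iii) fails, that is, when $k/r\to\infty$ and $\omega_k/\ell\to1$ along a subsequence. Our results are asymptotic, and we have not studied the choice of $m$ in small samples.

## Appendix A. Proofs for Sections 2 and 3

Call a centred random vector *regular* if it satisfies the inequality in (C-i). Since $\kappa\ge3$, linear images and independent sums of regular vectors are regular. In particular, $y_{il}$ and $y_l$ are regular.

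Let $v$ be regular with covariance $\Gamma$, and let $v'$ be an independent copy. Let $\hat\Gamma$ be the average of $m$ independent copies of $vv^T$. Minkowski's inequality gives $E\|L^Tv\|^4\le\kappa(E\|L^Tv\|^2)^2$ for real or complex $L$. Hence
$$E\|L_1^T(\hat\Gamma-\Gamma)L_2\|_F^2\le\frac{\kappa}{m}\|\Gamma^{1/2}L_1\|_F^2\|\Gamma^{1/2}L_2\|_F^2, \tag{A.1}$$
and, for real $L$,
$$E(v^TLv')^2=\|\Gamma^{1/2}L\Gamma^{1/2}\|_F^2,\qquad E(v^TLv')^4\le\kappa^2\|\Gamma^{1/2}L\Gamma^{1/2}\|_F^4. \tag{A.2}$$

We write "w.h.p." for "with probability tending to one". The constants in the next two lemmas do not depend on the matrices. The lemmas therefore also apply conditionally on independent data, when $d_0/m\to0$ in probability.

**Lemma A.1.** *Suppose that $d_0=\operatorname{tr}\{\Gamma(I+\Gamma)^{-1}\}=o(m)$.*

*(i) For fixed $\varepsilon>0$, $I+\hat\Gamma\succeq(1-\varepsilon)(I+\Gamma)$ w.h.p.*

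*(ii) $\operatorname{tr}\{\hat\Gamma(I+\hat\Gamma)^{-1}\}=d_0\{1+o_P(1)\}$.*

*(iii) Fix $1\le a<b$. Let the columns of $H$ be an orthonormal basis for the eigenvectors of $\Gamma$ with eigenvalues above $b$. Then $H^T\hat\Gamma H\succ aI$ w.h.p., and*
$$\|1_{[0,a]}(\hat\Gamma)HH^T\Gamma^{1/2}\|_F^2=O_P(d_0/m)\operatorname{tr}\{\Gamma1_{[0,b]}(\Gamma)\}.$$

*Proof.* (i) Put $w=(I+\Gamma)^{-1/2}v$ and $\Xi=(I+\Gamma)^{-1/2}(\hat\Gamma-\Gamma)(I+\Gamma)^{-1/2}$. Let $\psi(x)=\min(x^2,\tau^2)$ with $\tau^2=2\kappa/\varepsilon$. For unit $u$,
$$E\{(u^Tw)^2-\psi(u^Tw)\}\le\kappa/\tau^2=\varepsilon/2.$$
The function $\psi$ is $2\tau$-Lipschitz and $E\|w\|^2=d_0$. Symmetrization and contraction (Ledoux and Talagrand, 1991, Theorem 4.12) give
$$E\sup_{\|u\|=1}\Big|m^{-1}\sum_l\psi(u^Tw_l)-E\psi(u^Tw)\Big|\le8\tau(d_0/m)^{1/2}\to0.$$
Thus $\Xi\succeq-\varepsilon I$ w.h.p.

(ii) Use $(I+\Xi)^{-1}=I-\Xi+\Xi(I+\Xi)^{-1}\Xi$. W.h.p. the error in the trace is at most $|\operatorname{tr}\{\Xi(I+\Gamma)^{-1}\}|+2\|\Xi\|_F^2$. This is $O_P(d_0m^{-1/2}+d_0^2/m)$, by $E\|w\|^4\le\kappa d_0^2$ and (A.1).

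(iii) We use a Sylvester equation, as in Davis and Kahan (1970). Put $\Lambda=H^T\Gamma H$ and $\hat\Lambda=H^T\hat\Gamma H$. Choose $\varepsilon$ with $a'=(1-2\varepsilon)b>a$. By (i), w.h.p. $\hat\Lambda\succeq(1-2\varepsilon)\Lambda\succeq a'I$.

Let $\Pi=1_{[0,a]}(\hat\Gamma)$, $Y=\Pi H$ and $Z=(I-HH^T)(\hat\Gamma-\Gamma)H$. From $\hat\Gamma H=H\hat\Lambda+Z$ we get $Y\hat\Lambda=\hat\Gamma Y-\Pi Z$. Multiplying by $\hat\Lambda^{-1/2}$ gives
$$\|Y\hat\Lambda^{1/2}\|_F\le(a/a')\|Y\hat\Lambda^{1/2}\|_F+\|Z\hat\Lambda^{-1/2}\|_F .$$
Hence $\|Y\Lambda^{1/2}\|_F=O(\|Z\Lambda^{-1/2}\|_F)$ w.h.p. Now apply (A.1) and $\operatorname{rank}H\le2d_0$. ∎

For positive-semidefinite $N,M$ write $R(N,M)=(I+NM)^{-1}$ and $Q(N,M)=R(N,M)N$. By polynomial interpolation, every function $f$ satisfies $f(NM)^T=f(MN)$ and
$$f(NM)N^{1/2}=N^{1/2}f(N^{1/2}MN^{1/2}),\qquad M^{1/2}f(NM)=f(M^{1/2}NM^{1/2})M^{1/2}. \tag{A.3}$$
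In particular, $Q(N,M)=N^{1/2}(I+N^{1/2}MN^{1/2})^{-1}N^{1/2}\succeq0$ and $M^{1/2}Q(N,M)M^{1/2}\preceq I$.

**Lemma A.2.** *Let $N\succeq0$, $L_1$ and $L_2$ be nonrandom. Put $R_0=R(N,\Gamma)$, $R_1=R(N,\hat\Gamma)$ and $Q_0=Q(N,\Gamma)$. If $d_0=\operatorname{tr}(\Gamma Q_0)=o(m)$, then*
$$\|L_1^T\{g(R_1)-g(R_0)\}L_2\|_F=O_P\{\|g\|_*(d_0/m)^{1/2}\}\,\|Q_0^{1/2}L_1\|\,\|\Gamma^{1/2}R_0L_2\|_F .$$

*Proof.* Lemma A.1(i) for $N^{1/2}v$ shows that $Q_1=Q(N,\hat\Gamma)\preceq2Q_0$ w.h.p. Since $R_1-R_0=-Q_1(\hat\Gamma-\Gamma)R_0$, Duhamel's formula gives
$$L_1^T\{g(R_1)-g(R_0)\}L_2=-\int\!\!\int_0^1L_1^Te^{istR_1}Q_1(\hat\Gamma-\Gamma)X_{s,t}\,dt\,\nu(ds),$$
where $X_{s,t}=e^{is(1-t)R_0}R_0L_2$ is nonrandom.

By (A.3), $e^{istR_1}Q_1=GUG^T$ with $U$ unitary and $G=N^{1/2}(I+N^{1/2}\hat\Gamma N^{1/2})^{-1/2}$. Note that $GG^T=Q_1$. So on the event $Q_1\preceq2Q_0$, the integrand has Frobenius norm at most
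$$2\|Q_0^{1/2}L_1\|\,\|Q_0^{1/2}(\hat\Gamma-\Gamma)X_{s,t}\|_F .$$
Also by (A.3), $\|\Gamma^{1/2}X_{s,t}\|_F=\|\Gamma^{1/2}R_0L_2\|_F$. Apply (A.1), Fubini's theorem and Markov's inequality. ∎

**Proof of Proposition 1.** Rescale the data so that $\rho=1$. Put
$$R_0=R(N,\Omega),\quad Q_0=Q(N,\Omega),\quad S=\Omega^{1/2}N\Omega^{1/2},\quad |L|=\|Q^{1/2}L\|_F .$$
Then $|\Omega^{1/2}|^2=d$ and $|\delta|^2=q$. We have
$$u^TQ_0u=\min_z\{(u-\Omega z)^TN(u-\Omega z)+z^T\Omega z\},$$
with the minimum at $z=Q_0u$. Since $EN=\Omega$, it follows that $EQ_0\preceq Q$. Hence $\operatorname{tr}(\Omega Q_0)=O_P(d)$, and $\|Q_0^{1/2}L\|_F=O_P(|L|)$ for nonrandom $L$.

The matrix $S$ is the sample version of $\Omega^2$ based on $\Omega^{1/2}y_l$. By Lemma A.1(i), w.h.p. $(I+S)^{-1}\preceq2R$. On this event,
$$\|\Omega^{1/2}R_0L\|_F=\|(I+S)^{-1}\Omega^{1/2}L\|_F\le2^{1/2}|L|\quad\text{for all }L. \tag{A.4}$$

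Write $\mathcal E=\mathcal E_1+\mathcal E_2$, where $\mathcal E_1=g(\hat R)-g(R_0)$ or $\mathcal E_1=\hat Q-Q_0$. We claim that, for nonrandom $L$ and $j=1,2$,
$$\|\Omega^{1/2}\mathcal E_jL\|_F=O_P(\theta|L|),\qquad\delta^T\mathcal E_j\delta=O_P(\theta q). \tag{A.5}$$
This suffices, on taking $L=\Omega^{1/2}$ and $L=\delta$. Indeed, $\mathcal E^T$ has the same law as $\mathcal E$, because $M,N$ are exchangeable and $\hat Q$ is symmetric.

*The term $\mathcal E_1$.* Apply Lemma A.2 given $N$, with $(\Gamma,\hat\Gamma)=(\Omega,M)$ and $L_1=\Omega^{1/2}$ or $\delta$. Note that $\|Q_0^{1/2}\Omega^{1/2}\|\le1$. For $g(\hat R)-g(R_0)$, take $L_2=L$ and use (A.4). For $\hat Q-Q_0=(\hat R-R_0)N$, take $g(x)=x$ and $L_2=NL$, and use $\|\Omega^{1/2}Q_0L\|_F\le\|Q_0^{1/2}L\|_F$.

*The term $\mathcal E_2=g(R_0)-g(R)$.* By (A.3), $\Omega^{1/2}\mathcal E_2L=\{g((I+S)^{-1})-g(R)\}\Omega^{1/2}L$. Apply Lemma A.2 with $(I,\Omega^2,S)$ in place of $(N,\Gamma,\hat\Gamma)$ and with $L_1=I$. The resulting bound is $O_P(\theta)\|\Omega R\Omega^{1/2}L\|_F=O_P(\theta|L|)$. For the quadratic form, write $\delta^T\mathcal E_2\delta=\delta^T\{g(R(\Omega,N))-g(R)\}\delta$. Lemma A.2 with $(\Omega,\Omega,N)$ bounds this by $O_P(\theta q)$.

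*The term $\mathcal E_2=Q_0-Q=R_0(N-\Omega)R$.* The first bound follows from (A.4) and (A.1). For the second, use $R_0=R-R(N-\Omega)Q(\Omega,N)$ and $Q(\Omega,N)\preceq2Q$ w.h.p. These give
$$|\delta^T\mathcal E_2\delta|\le|\delta^TR(N-\Omega)R\delta|+2\|Q^{1/2}(N-\Omega)R\delta\|^2=O_P(m^{-1/2}q+\theta^2q).$$
This is $O_P(\theta q)$ because $1\le d=o(m)$. ∎

**Proof of Proposition 2.** Let $\hat d(\rho)=\sum_j\sigma_j^2/(\sigma_j^2+\rho^2)$. The nonzero $\sigma_j^2$ have the same joint law as the nonzero eigenvalues of $N^{1/2}MN^{1/2}$. Take a nonrandom $\rho$ with $d(\rho)=o(m)$, and rescale it to one.

Apply Lemma A.1(ii) first to $(\Omega^2,S)$. Then apply it, given $N$, to $(N^{1/2}\Omega N^{1/2},N^{1/2}MN^{1/2})$. Since $S$ and $N^{1/2}\Omega N^{1/2}$ have the same eigenvalues, $\hat d(\rho)/d(\rho)\to1$ in probability.

For fixed $\varepsilon\in(0,1)$, use this at the two points where $d(\rho)=(1\pm\varepsilon)D$. By monotonicity, $\hat\rho_D$ lies between them w.h.p. ∎

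**Proof of Theorem 1.** Let $T_0$ and $T_0^\circ$ denote the statistics computed from the centred vectors $x_{il}-\mu_i$. For symmetric $A$,
$$T(A)=\delta^TA\delta+T_0(A)+2\delta^TA(\bar x_1-\bar x_2-\delta),$$
$$\operatorname{Var}T(A)=\sum_i\frac{2\operatorname{tr}\{(\Sigma_iA)^2\}}{n_i(n_i-1)}+\frac{4\operatorname{tr}(\Sigma_1A\Sigma_2A)}{n_1n_2}+4\delta^TA\Omega A\delta .$$
All terms in the variance are nonnegative, so $\operatorname{Var}T^\circ(A)=\{1+o(1)\}\operatorname{Var}T(A)$. Moreover, $T(A)$ is the average of $T^\circ(A)$ over permutations within the samples. Hence $\operatorname{Var}(T^\circ-T)=\operatorname{Var}T^\circ-\operatorname{Var}T$. Put $s(A)=\|\Omega^{1/2}A\Omega^{1/2}\|_F+\|\Omega^{1/2}(A+A^T)\delta\|$. For nonrandom $A$ we obtain
$$T^\circ(A)-\delta^TA\delta=O_P\{s(A)\},\qquad T^\circ(A)-T(A)=o_P\{s(A)\}. \tag{A.6}$$
The first bound also holds when $A$ depends on the reserved observations.

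We use Theorem 1 of Wang and Xu (2022) in the following form. Suppose that the centred observations $v$ satisfy $E(v^TAv)^2\le\kappa(Ev^TAv)^2$ for all $A\succeq0$, and that $n\to\infty$. Then the law of $T_0(I)/\{\operatorname{Var}T_0(I)\}^{1/2}$ approaches, in the weak topology, that of $\sum_j\omega_j(\xi_j^2-1)/(2\sum_j\omega_j^2)^{1/2}$, with independent standard normal $\xi_j$. Regular vectors satisfy the moment condition. Applying the theorem to $A^{1/2}x_{il}$, for $A\succeq0$, gives
$$\frac{T_0^\circ(A)}{2^{1/2}\|\Omega^{1/2}A\Omega^{1/2}\|_F}\Rightarrow N(0,1)\quad\text{if}\quad\frac{\|\Omega^{1/2}A\Omega^{1/2}\|}{\|\Omega^{1/2}A\Omega^{1/2}\|_F}\to0. \tag{A.7}$$

Since $1\le(1+t)^2/(1+t^2)\le2$ for $t\ge0$, we have $2\rho^2d\le K_\rho\le4\rho^2d$ and $\|\Omega B\|\le2^{1/2}\rho=o(K_\rho^{1/2})$. Also $q\le\Delta_\rho$. Proposition 1 and (A.6) now give
$$\hat T=T^\circ(B)+o_P(K_\rho^{1/2}+\Delta_\rho)=\Delta_\rho+T_0^\circ(B)+o_P(K_\rho^{1/2}+\Delta_\rho). \tag{A.8}$$
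The second equality holds because the linear term has variance $O(\rho\Delta_\rho)$. By (A.6), $T^\circ(B)$ may be replaced by $T(B)$.

By (A.2), conditionally on $\hat B$, $\hat K=2\|\Omega^{1/2}\hat B\Omega^{1/2}\|_F^2\{1+O_P(m^{-1/2})\}$. Proposition 1 gives $\hat K/K_\rho\to1$. The rejection probability follows from (A.7) and (A.8), on passing to subsequences along which $\Delta_\rho/K_\rho^{1/2}$ converges in $[0,\infty]$.

Finally, suppose that $\rho$ depends on the $y_{il}$ with $l\le2m$, and that $d\to\infty$ and $d/m\to0$ in probability. Condition on these vectors and pass to almost surely convergent subsequences. Then (A.7) for $B$, (A.8) and the consistency of $\hat K$ remain valid. Proposition 2 gives the last assertion. ∎

## Appendix B. Proofs for Section 4

**Proof of Theorem 2.** Put $\epsilon=\ell/\rho$ and $X=\Omega^{1/2}P\Omega^{1/2}$. The ordered eigenvalues $\tau_j$ of $X$ satisfy $\tau_1=\ell$ and $\sum\tau_j^2=\Psi$. Since $\Omega-X\succeq0$ has rank at most $k$, we have $\omega_{j+k}\le\tau_j\le\omega_j$. Therefore
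$$\frac{\Psi}{\rho^2+\ell^2}\le d\le k+\frac\Psi{\rho^2},\qquad\|\Omega B\|_F^2\le2k\rho^2+(1+\epsilon)^2\Psi . \tag{B.1}$$
By (C-ii), $d\to\infty$ and $d/m\to0$ in probability, so (A.8) applies.

For any $x$, the Cauchy–Schwarz inequality and (2.1) give
$$\|Px\|^4\le\{(Px)^T(I+\Omega/\rho)Px\}\,\{x^T(I+\Omega/\rho)^{-1}x\}\le(1+\epsilon)\|Px\|^2\,x^TBx .$$
Thus $B\succeq P/(1+\epsilon)$. This proves the lower bound on $\Delta_\rho$. It also gives $\operatorname{tr}(\Omega BX)\ge\Psi/(1+\epsilon)$, so that
$$\|\Omega^{1/2}(B-P)\Omega^{1/2}\|_F^2\le2k\rho^2+\Big\{(1+\epsilon)^2+1-\frac2{1+\epsilon}\Big\}\Psi=o_P(\Psi).$$
Hence $K_\rho/(2\Psi)\to1$, and (A.8) becomes
$$\hat T=\Delta_\rho+T_0^\circ(P)+o_P(\Psi^{1/2}+\Delta_\rho).$$
Since $\ell^2=o(\Psi)$, (A.7) gives the size and the power bound. The linear term of $T^\circ(P)$ has variance $O(\ell\|P\delta\|^2)$, so (A.6) gives the stated expansion.

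If $\delta=P\delta+\Omega^{1/2}u$, use $B\preceq I+\Omega/\rho$ and $\|\Omega B\|\le2\rho$ to get
$$\Delta_\rho^{1/2}\le(1+\epsilon)^{1/2}\|P\delta\|+(2\rho)^{1/2}\|u\|.$$
Here $\rho\|u\|^2=o_P(\Psi^{1/2})$, which proves the last assertion. ∎

**Proof of Corollary 1.** Eventually $\operatorname{rank}\Omega\ge\Psi/\ell^2\ge2D$. So $d/D\to1$ in probability by Proposition 2. The bounds on $d$ in (B.1) hold for every $\rho$, and they give $\Psi/d-\ell^2\le\rho^2\le\Psi/(d-k)$ w.h.p. Thus $D\rho^2/\Psi\to1$ in probability, and (C-ii) follows. ∎

**Proof of Corollary 2.** Put
$$\Omega_*=\sum_iA_i\Sigma_iA_i/n_i,\qquad\ell_i=\lambda_{i,k_i+1}/n_i,\qquad\psi_i=\Psi_{i(k_i+1)}/n_i^2 .$$
Then $\|\Omega_*\|_F^2\asymp\psi_1+\psi_2$ and $K_{1*}\sim2\|\Omega_*\|_F^2$. Since $P\Omega P=P\Omega_*P$, (1.1) gives $\ell\le\|\Omega_*\|\le\ell_1+\ell_2=o(\|\Omega_*\|_F)$. As $k$ is bounded, $\Psi\sim\|\Omega_*\|_F^2$.

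*Upper bounds on the singular values.* Fix $i$, and let $G$ be the matrix with singular values $\sigma_{ij}$. Let $G_*$ be the same matrix formed from the vectors $A_iy_{il}$. Then $G-G_*$ has rank at most $k_i$. By (A.2), $\|G_*\|_F^2$ has mean $\psi_i$ and variance at most $2\kappa^2\psi_i^2/m$.

Expand $\operatorname{tr}\{(G_*G_*^T)^2\}$ into $m^4$ terms. At most $2m^3$ of them have a repeated row or column, and these are bounded by (A.2). This gives
$$E\|G_*\|^4\le\ell_i^2\psi_i+2\kappa^2\psi_i^2/m=o(\psi_i^2).$$
By interlacing of singular values, $\sigma_{i,k_i+1}^2=o_P(\psi_i)$ and $\sum_{j>k_i}\sigma_{ij}^2=\psi_i\{1+o_P(1)\}$.

*A lower bound.* Write batch $t=1,2$ of the $y_{il}$, divided by $m^{1/2}$, as $H\Lambda^{1/2}Z_t+V_t$ with $H^TV_t=0$. Here $(H,\Lambda)$ contains the first $k_i+1$ eigenpairs of $\Sigma_i/n_i$. Then $Z_tZ_t^T\to I$ in probability, and
$$Z_1GZ_2^T=Z_1Z_1^T\Lambda Z_2Z_2^T+(V_1Z_1^T)^T(V_2Z_2^T).$$
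Each column of $V_tZ_t^T$ is centred. By the Cauchy–Schwarz inequality, its covariance is at most $\kappa A_i\Sigma_iA_i/(n_im)$. The two batches are independent, so the last term is $O_P(\psi_i^{1/2}/m)$. Therefore
$$\sigma_{i,k_i+1}\ge\{1-o_P(1)\}\ell_i-O_P(\psi_i^{1/2}/m).$$

We have shown that $\hat\psi\asymp\Psi$ w.h.p., $\ell=O_P(\hat\ell)$, and $m^{-1}\le\hat\ell^2/\hat\psi=o_P(1)$. These facts give (C-ii) for $\tilde\rho^2=\hat\ell\hat\psi^{1/2}$.

*Comparison with $T_*$.* Since $PA_i=P$, the difference $T_*-T(P)$ is $T(I-P)$ computed from the $A_ix_{il}$. Its mean is $\Delta_*-\|P\delta\|^2$, and its variance is $O(\|\Omega_*\|^2+\|\Omega_*\|\Delta_*)$. This proves the expansion.

Finally, minimizing over $v$ projects $A_1\mu_1-A_2\mu_2$ onto $\ker(A_1-A_2)=W^\perp\oplus(\ker A_1\cap\ker A_2)$. This projection is $P\delta$. ∎

## Appendix C. Proof of Theorem 3

**(b) implies (c).** Reject when $\tilde T>z_\alpha(2\Psi)^{1/2}$, and use (A.6) and (A.7).

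**(c) implies (a).** We show that a test with the oracle power must agree with the oracle under $H_0$. An integration-by-parts identity then rules this out unless $J\to0$.

*Step 1: reduction.* Take $\lfloor r\rfloor$ of the remaining eigenvalues equal to $\ell$ and the others zero. If $\omega_k\ge(1+c)\ell$, any admissible choice may be used instead. In both cases,
$$\omega_i-\omega_j=O(\omega_i-\ell)\quad\text{uniformly over }i\le k<j\text{ with }\omega_j>0. \tag{C.1}$$
We may assume that $\Psi=\sum_{j>k}\omega_j^2$, since this changes $\Psi$ by a factor $1+o(1)$.

Say $n_1=n$, and take $\Sigma_2=0$ and $\mu_2=0$. After an orthogonal transformation of the observations and a rescaling, the data are
$$H(\Lambda^{1/2}Z+\beta e_1^T).$$
Here $H$ is an arbitrary orthogonal matrix, $\Lambda=\operatorname{diag}(\omega_j)$ and $\beta=H^T\delta$. The matrix $Z=(z_{jl})$ is $p\times n'$ standard Gaussian, with $n'=n$. If instead $\Sigma_1=\Sigma_2$, take $n_1\mu_1+n_2\mu_2=0$. The same form then holds with $n'=n_1+n_2$, which is $O(n)$ when $n_1\asymp n_2$.

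Average the test in (c) over Haar-distributed rotations of $\mathbb R^p$. The bounds in (c) hold along every sequence, hence uniformly, so the averaged test inherits them. Under $H_0$ it is a function $\varphi(G)\in[0,1]$ of the Gram matrix $G=Z^T\Lambda Z$. All expectations below are under $H_0$.

*Step 2: agreement with the oracle.* Put $\tau=(2/\Psi)^{1/2}$. Take independent $\beta_j\sim N(0,\tau\omega_j^2)$ for $j>k$, and $\beta_j=0$ for $j\le k$. Since $r\to\infty$, $\|\beta\|^2/(2\Psi)^{1/2}\to1$ in probability. Given $H$, the likelihood ratio of this mixture is
$$L=\prod_{j>k}(1+\tau\omega_j)^{-1/2}\exp\Big\{\frac{\tau\omega_jz_{j1}^2}{2(1+\tau\omega_j)}\Big\}.$$
Let $\zeta_j=z_{j1}^2-1$ and $\xi=\sum_{j>k}\omega_j\zeta_j/(2\Psi)^{1/2}$. As $\tau\ell\to0$, we have $\log L=\xi-1/2+o_P(1)$ and $\xi\Rightarrow N(0,1)$.

Let $t=e^{z_\alpha-1/2}$ and $\varphi_*=1\{L>t\}$. Then $E\varphi_*\to\alpha$ and $E\varphi_*L=1-E(L1\{L\le t\})\to\Phi(1-z_\alpha)$. By (c), $E\varphi\le\alpha+o(1)$ and $E\varphi L\ge\Phi(1-z_\alpha)-o(1)$. Hence
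$$E\{|\varphi_*-\varphi|\,|L-t|\}=E\{(\varphi_*-\varphi)(L-t)\}\le o(1).$$
The limit law of $L$ is continuous, so
$$E|\varphi_*-\varphi|\to0. \tag{C.2}$$

*Step 3: an identity.* Write the rows of $Z$ as vectors $Z_j\in\mathbb R^{n'}$, so that $G=\sum_j\omega_jZ_jZ_j^T$. For $i\le k<j$, consider the vector field
$$\dot Z_i=\omega_jz_{i1}z_{j1}Z_j,\qquad\dot Z_j=-\omega_iz_{i1}z_{j1}Z_i,$$
with the other rows fixed. It satisfies $\dot G=0$, and its divergence is $\omega_jz_{j1}^2-\omega_iz_{i1}^2$. Gaussian integration by parts against smooth compactly supported functions of $G$ gives $E(U_{ij}\mid G)=0$, where
$$U_{ij}=(\omega_i-\omega_j)z_{i1}z_{j1}Z_i^TZ_j+\omega_jz_{j1}^2-\omega_iz_{i1}^2=\omega_i\zeta_j-\omega_j\zeta_i+(\omega_i-\omega_j)V_{ij},$$
$$V_{ij}=\zeta_i\zeta_j+z_{i1}z_{j1}\sum_{l\ge2}z_{il}z_{jl}.$$
The $V_{ij}$ have variance $n'+3$. They are uncorrelated with each other and with all the $\zeta$'s.

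Put $a_i=\omega_i/[J\{\Psi+n(\omega_i-\ell)^2\}]$, so that $\sum_{i\le k}a_i\omega_i=1$. Then
$$U=\sum_{i\le k<j}a_i\omega_jU_{ij}=(2\Psi)^{1/2}\xi+V,\qquad V=-\Psi\sum_{i\le k}a_i\zeta_i+\sum_{i\le k<j}a_i\omega_j(\omega_i-\omega_j)V_{ij}.$$
By (C.1),
$$EV^2=O(\Psi)\sum_{i\le k}a_i^2\{\Psi+n(\omega_i-\ell)^2\}=O(\Psi/J).$$

*Step 4: conclusion.* We have $E\varphi U=0$, because $\varphi$ is a function of $G$. We have $E\varphi_*V=0$, because $V$ has mean zero given the rows $Z_j$ with $j>k$. Therefore, by (C.2),
$$E\varphi_*\xi=\frac{E\{(\varphi_*-\varphi)U\}}{(2\Psi)^{1/2}}=o(1)\,(1+1/J)^{1/2}.$$
Since $E\xi^2=1$, the left side tends to $\Phi'(z_\alpha)>0$. Hence $J\to0$.

**(a) implies (b) under (C-iii).** Choose $\gamma\to\infty$ with $\gamma^2J\to0$ and $\gamma^2/n\to0$. Let $m=\lceil n/\gamma\rceil$.

Fix a smooth nonincreasing function $\chi$ that equals one on $(-\infty,0]$ and zero on $[1/4,\infty)$. For $0<\eta\le1$ let $g(x)=\chi\{(1/2-x)/\eta\}$. Fourier inversion of $\chi'$ gives $\|g\|_*=O(1/\eta)$. The function $f(t)=g\{1/(1+t)\}$ equals one for $t\le1$ and zero for $t\ge(1+\eta)^2$.

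We take $\tilde T=T^\circ(g(\hat R))$. Let $\mathcal E=g(\hat R)-g(R)$, and let $\theta$ be as in Proposition 1. Call a spike *weak* if $\omega_j\le(1+\eta)\rho$. We shall choose $\rho\ge\ell$ and $\eta$ so that
$$\rho^2=o(\Psi),\qquad d=o(m\eta^2),\qquad\sum_{\text{weak}}\omega_j^2=o(\Psi),\qquad\|\Omega^{1/2}\mathcal E\Omega^{1/2}\|_F^2=o_P(\Psi). \tag{C.3}$$

These four bounds suffice. They give $\theta\to0$ and $d\ge(\Psi-\ell^2)/(2\rho^2)\to\infty$. The assumption on $\delta$ in (b) gives $q\le\|P\delta\|^2+O(\rho)$. By Proposition 1 and (A.6), $T^\circ(\mathcal E)=o_P(\Psi^{1/2}+\|P\delta\|^2)$.

Next, $F=g(R)-P$ is supported on the weak spikes and has eigenvalues in $[0,1]$. Hence $\|\Omega F\|_F^2=o(\Psi)$, and $\delta^TF\delta$ and $\|\Omega^{1/2}F\delta\|$ are $O(\rho)$. Statement (b) now follows from (A.6), applied to $F$ and to $P$.

It remains to prove (C.3). We split the indices $n$ into two cases.

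*Case 1: $k\le\gamma^{1/4}r$.* Put $w=\gamma(\Psi/n)^{1/2}$, $\rho=\ell+w$ and $\eta=w/\rho$. Then $\rho^2=o(\Psi)$. Weak spikes satisfy $\omega_j-\ell\le2w$, so
$$\sum_{\text{weak}}\omega_j^2\le J(1+4\gamma^2)\Psi=o(\Psi).$$
Every other spike contributes at least $1/(2n)$ to $J$, so there are at most $\min(k,2nJ)$ of them. Thus
$$\rho^2d\le2k\ell^2+4nJw^2+\{1+o(1)\}\Psi=O(\gamma^{1/4}\Psi).$$
It follows that $d/(m\eta^2)=\rho^2d/(mw^2)=O(\gamma^{-3/4})$ and $\theta^2\rho^2d=O(\gamma^{-1/2}\Psi)$. Proposition 1 completes (C.3).

*Case 2: $k>\gamma^{1/4}r$.* By (C-iii), eventually $\omega_k\ge(1+c)\ell$. Take $\rho=\ell$ and $\eta=c/2$, so that there are no weak spikes. Each term of $J$ is at least $1/(r+n)\ge1/(k+n)$. Hence $d\le k+r=O(nJ)=o(m)$.

Only the last bound in (C.3) remains. Here Proposition 1 is too crude, because $d$ may be much larger than $r$. Rescale so that $\rho=1$, and use the notation of the proof of Proposition 1. Fix
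$$a=(1+c/2)^2<b<b'<(1+c)^2,\qquad\Pi=1_{[0,b]}(S).$$
Apply Lemma A.1(iii) to $(\Omega^2,S)$ with thresholds $b,b'$. It shows that w.h.p. $S$ has at least $k$ eigenvalues above $b$. On that event $\operatorname{tr}(S\Pi)$ is at most the sum of the $p-k$ smallest eigenvalues of $S$. This sum is at most $\operatorname{tr}(PS)$, whose mean is at most $\Psi$. Together with the norm bound in the lemma, this gives
$$\|\Pi(I-P)\Omega\|_F^2=o_P(\Psi),\qquad\|\Pi\Omega\|_F^2=O_P(\Psi),\qquad\operatorname{tr}(S\Pi)=O_P(\Psi). \tag{C.4}$$

For $\mathcal E_2=f(N\Omega)-P$, we have
$$\Omega^{1/2}\mathcal E_2\Omega^{1/2}=\Omega^{1/2}\mathcal E_2\Omega^{1/2}P+f(S)(I-P)\Omega .$$
Both terms have Frobenius norm $o_P(\Psi^{1/2})$. For the first, use (A.5) and $|\Omega^{1/2}P|^2\le\Psi$. For the second, use (C.4).

For $\mathcal E_1=f(NM)-f(N\Omega)$, condition on $N$. Split $\Omega^{1/2}=L_-+L_+$ with $L_-=1_{[0,b]}(N\Omega)\Omega^{1/2}$. Lemma A.2, (A.3) and (C.4) give
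$$\|\Omega^{1/2}\mathcal E_1L_-\|_F=O_P(\theta)\|(I+S)^{-1}\Pi\Omega\|_F=o_P(\Psi^{1/2}).$$

To treat $L_+$, put $\Gamma=N^{1/2}\Omega N^{1/2}$, $\hat\Gamma=N^{1/2}MN^{1/2}$ and $f_b(t)=t^{-1}1\{t>b\}$, with $f_b(0)=0$. Then $L_+=N^{1/2}f_b(\Gamma)N^{1/2}\Omega^{3/2}$ and $f(N\Omega)L_+=0$. Hence
$$\Omega^{1/2}\mathcal E_1L_+=\big[\Omega^{1/2}N^{1/2}f(\hat\Gamma)\big]\,\big[1_{[0,a]}(\hat\Gamma)1_{(b,\infty)}(\Gamma)\Gamma^{1/2}\big]\,\big[f_b(\Gamma)^{3/2}N^{1/2}\Omega^{3/2}\big].$$
We bound the three factors in turn.

- By Lemma A.1(i), the first has squared operator norm $\|f(\hat\Gamma)\Gamma f(\hat\Gamma)\|\le2(1+a)$ w.h.p.
- The matrices $\Gamma$ and $S$ have the same eigenvalues. By Lemma A.1(iii) and (C.4), the second has squared Frobenius norm $O_P(d/m)\operatorname{tr}(S\Pi)=o_P(\Psi)$.
- The third has squared operator norm $\|\Omega f_b(S)^2\Omega\|\le2\|\Omega(I+S)^{-1}\Omega\|\le4$ w.h.p.

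This proves (C.3), and with it the theorem. ∎
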